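\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}

\newcommand\R{{\mathbb R}}
\newcommand\KL{\mathrm{D_{KL}}(\nu\,\|\,\gamma)}
\newcommand\Fi{\mathcal{I}(\nu)}
\newcommand\D{\mathcal{D}(\nu)}
\newcommand\Ent{\mathrm{H}}
\newcommand\Id{\mathrm{Id}}

\title{The reverse logarithmic Sobolev inequality of Eldan and Ledoux by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the dimension-free reverse logarithmic Sobolev inequality of Eldan and Ledoux by one explicit change of variables and Jensen's inequality, without any transportation or Brunn--Minkowski type inequality. The same substitution gives their sharper entropy bound, originally obtained by stochastic calculus.
\end{abstract}

\section{The inequality and a change of variables}\label{sec.1}

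Eldan and Ledoux \cite{EL20}, sharpening a result of Eldan \cite{E18}, showed that the Gaussian logarithmic Sobolev inequality can be reversed up to an error that does not involve the dimension. This note gives an elementary proof of their theorem. We keep their notation.

Write $\gamma$ for the standard Gaussian measure on $\R^n$, and fix a twice-differentiable function $f$ such that $d\nu=e^f d\gamma$ is a probability measure. Its relative entropy and Fisher information are
$$
\KL=\int_{\R^n} f\,d\nu ,\qquad \Fi=\int_{\R^n}|\nabla f|^2d\nu ,
$$
and Gross's inequality reads $\KL\le\frac12\,\Fi$. The complexity of $\nu$ is measured through the set $K=\{\nabla f(x)\,;\,x\in\R^n\}$, whose support function and Gaussian width are
$$
h(y)=\sup_{t\in K}\,\langle y,t\rangle ,\qquad \D=\int_{\R^n}h\,d\gamma .
$$
We assume throughout that $\D<\infty$. Two points $t,t'$ already have Gaussian width $|t-t'|/\sqrt{2\pi}$, so $K$ is bounded. Hence $f$ and $h$ are Lipschitz, $\nu$ has moments of every order, and $\KL$ and $\Fi$ are finite.

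\begin{theorem}[{\cite[Theorem 1]{EL20}}]\label{thm.main}
If $M=-\inf_{x\in\R^n}\Delta f(x)$ is finite, then
$$
\frac12\,\Fi\,\le\,\KL+M+\D .
$$
\end{theorem}

Two derivations are given in \cite{EL20}, each a short reduction to an earlier theorem. The first uses Talagrand's transportation cost inequality \cite{Ta96}; Augeri \cite{A21} later adapted the transportation approach to the discrete cube. The second uses the bound on the Wills functional
\begin{equation}\label{eq.wills}
(2\pi)^{-n/2}\int_{\R^n}e^{-\frac12\,\mathrm{dist}(x,K)^2}dx\,\le\,e^{\D}.
\end{equation}
This bound has been obtained from the theory of Gaussian processes \cite{Ts82,V96}, from the Alexandrov--Fenchel inequalities \cite{McM91}, and from Talagrand's inequality by duality \cite{EL20}. The shortest derivation we know, in \cite[Appendix A.4]{M25}, rests on the log-concavity of the Wills functional \cite{AHY21}, a consequence of the Pr\'ekopa--Leindler inequality.

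None of these results is used here. We substitute $x=y+\nabla\psi(y)$, where $\psi$ is the usual solution of Stein's equation
\begin{equation}\label{eq.stein}
\Delta\psi(y)-\langle y,\nabla\psi(y)\rangle\,=\,\D-h(y).
\end{equation}
The point is that $\psi$ is convex because $h$ is. The Jacobian of the substitution is then at most $e^{\Delta\psi}$, and \eqref{eq.stein} says that the Gaussian weight compensates for this factor.

For completeness, here is the classical construction of $\psi$ (cf.~\cite{B90,G91}). Let
$$
P_sh(y)=\int_{\R^n}h\big(e^{-s}y+\sqrt{1-e^{-2s}}\,z\big)\,d\gamma(z)
$$
be the Ornstein--Uhlenbeck semigroup, with generator $\mathrm L=\Delta-\langle y,\nabla\rangle$, and set
$$
\psi=\int_0^\infty\big(P_sh-\D\big)\,ds .
$$
Let $R$ be the Lipschitz constant of $h$. Differentiating first $h$ and then the Gaussian kernel gives $|\nabla P_sh|\le Re^{-s}$ and $\|\nabla^2P_sh\|\le Re^{-2s}(1-e^{-2s})^{-1/2}$. Since $P_sh$ has $\gamma$-mean $\D$, also $|P_sh(y)-\D|\le Re^{-s}(|y|+\sqrt n)$. These bounds are integrable in $s$, so $\psi$ is of class $C^2$ with bounded gradient and Hessian, and $\mathrm L\psi=\int_0^\infty\partial_sP_sh\,ds=\D-h$. Finally, each $P_sh$ is an average of convex functions, so $\psi$ is convex.

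\begin{proof}[Proof of Theorem \ref{thm.main}]
The map $T(y)=y+\nabla\psi(y)$ is a $C^1$ diffeomorphism of $\R^n$. Indeed $\nabla T\ge\Id$, and $T(y)=x$ holds exactly at the unique minimizer of $y\mapsto\psi(y)+\frac12|y-x|^2$. The eigenvalues $\lambda_i$ of $\nabla^2\psi$ are nonnegative, so
$$
\det\nabla T\,=\,\prod_{i=1}^n(1+\lambda_i)\,\le\,e^{\Delta\psi}.
$$
For $x=T(y)$ and any $t\in K$, the definition of $h$ and \eqref{eq.stein} give
\begin{equation}\label{eq.key}
\langle y,x-t\rangle\,\ge\,|y|^2+\langle y,\nabla\psi(y)\rangle-h(y)\,=\,|y|^2+\Delta\psi(y)-\D .
\end{equation}
As $\frac12|x-t|^2\ge\langle y,x-t\rangle-\frac12|y|^2$, it follows that
\begin{equation}\label{eq.pointwise}
e^{-\frac12|x-t|^2}\det\nabla T(y)\,\le\,e^{\D}\,e^{-\frac12|y|^2}.
\end{equation}
Take $t=\nabla f(x)$ and integrate in $y$. By the change of variables $x=T(y)$,
$$
\int_{\R^n}e^{\langle x,\nabla f\rangle-\frac12|\nabla f|^2-f}\,d\nu
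\,=\,(2\pi)^{-n/2}\int_{\R^n}e^{-\frac12|x-\nabla f(x)|^2}dx\,\le\,e^{\D}.
$$
Jensen's inequality therefore yields
\begin{equation}\label{eq.jensen}
\int_{\R^n}\langle x,\nabla f\rangle\,d\nu-\frac12\,\Fi\,\le\,\KL+\D .
\end{equation}
The Lebesgue density $p$ of $\nu$ satisfies $\nabla p=(\nabla f-x)\,p$, so integration by parts\footnote{Continuity of the second derivatives of $f$ is not needed. The function $f+\frac M{2n}|x|^2$ has a nonnegative Laplacian at every point, so it is subharmonic by the maximum principle, and $\Delta f\ge-M$ as distributions. Thus $\int\langle\nabla f,\nabla\varphi\rangle\,dx\le M\int\varphi\,dx$ for nonnegative $\varphi\in C^1_c(\R^n)$. Take $\varphi(x)=\chi(x/r)\,p(x)$ with a smooth cutoff $\chi$, and let $r\to\infty$, using that $\nabla f$ is bounded and that $p$ and $\nabla p$ are integrable.}
and $\Delta f\ge-M$ give
\begin{equation}\label{eq.ibp}
\Fi-\int_{\R^n}\langle x,\nabla f\rangle\,d\nu\,=\,\int_{\R^n}\langle\nabla f,\nabla p\rangle\,dx\,\le\,M .
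\end{equation}
The theorem is the sum of \eqref{eq.jensen} and \eqref{eq.ibp}.
\end{proof}

The two closing steps \eqref{eq.jensen} and \eqref{eq.ibp} follow the second derivation in \cite{EL20}. The new step is the pointwise bound \eqref{eq.pointwise}, which replaces the result quoted there. In fact it proves that result: taking the supremum over $t\in K$ before integrating gives \eqref{eq.wills}.

The ingredients of this step are familiar. Bounding a Jacobian by the exponential of a trace is the mechanism of Cordero-Erausquin's proof \cite{C02} of Talagrand's inequality. There the map is Brenier's, and one needs its existence and the Monge--Amp\`ere equation that it satisfies almost everywhere. Our map does not have to send $\gamma$ to $\nu$. It depends only on $K$ and comes from a linear equation with an explicit solution. Changes of variables by monotone shifts in Gaussian space are treated in \cite{UZ00}. The field $\nabla\psi=-\nabla\mathrm L^{-1}(h-\D)$ was applied to Gaussian suprema by Nourdin and Viens \cite{NV09}, through integration by parts. We are not aware of an earlier use of it as a substitution to prove \eqref{eq.wills}.

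\section{The entropy bound without stochastic calculus}\label{sec.2}

Eldan and Ledoux also proved a sharper inequality, by means of the F\"ollmer process, and remarked that it seemed out of reach of an argument as simple as their first one. It too follows from \eqref{eq.key}. Let $\Ent(\nu)=-\int_{\R^n}\log p\,d\nu$ be the differential entropy of $\nu$, so that $\Ent(\gamma)=\frac n2\log(2\pi e)$. No assumption on $\Delta f$ is needed in the next statement.

\begin{theorem}[{\cite[Theorem 3]{EL20}}]\label{thm.entropy}
With $\nu$ as in Section \ref{sec.1},
$$
\Ent(\nu)-\Ent(\gamma)\,\le\,\frac12\,\D .
$$
\end{theorem}

\begin{proof}
Let $S=T^{-1}$, and regard $y=S(x)$ and $A=\Id+\nabla^2\psi(y)$ as functions of $x$. Then $\nabla S=A^{-1}$, and the image of $\gamma$ under $T$ has density
$$
q(x)=(2\pi)^{-n/2}\,e^{-\frac12|y|^2}\,(\det A)^{-1}.
$$
By Jensen's inequality, $\Ent(\nu)\le-\int_{\R^n}\log q\,d\nu$. The eigenvalues of $A$ are at least $1$, and $2\log a\le a-1/a$ for $a\ge1$, so
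$$
2\log\det A\,\le\,\operatorname{tr}A-\operatorname{tr}A^{-1}\,=\,n+\Delta\psi(y)-\operatorname{div}S .
$$
Consequently,
\begin{align*}
2\big[\Ent(\nu)-\Ent(\gamma)\big]
&\,\le\,\int_{\R^n}\big[\,|y|^2-n+2\log\det A\,\big]\,d\nu\\
&\,\le\,\int_{\R^n}\big[\,|y|^2+\Delta\psi(y)-\operatorname{div}S\,\big]\,d\nu\\
&\,=\,\int_{\R^n}\big[\,|y|^2+\Delta\psi(y)-\langle y,x-\nabla f(x)\rangle\,\big]\,d\nu .
\end{align*}
The last line is an integration by parts, valid because $S$ is $C^1$ and $1$-Lipschitz while $p$ and $\nabla p$ have Gaussian decay. By \eqref{eq.key} with $t=\nabla f(x)$, the final integrand is at most $\D$ at every point.
\end{proof}

To compare the two theorems, note that the definitions and an integration by parts give
$$
2\big[\Ent(\nu)-\Ent(\gamma)\big]+2\,\KL\,=\,\int_{\R^n}|x|^2d\nu-n\,=\,\int_{\R^n}\langle x,\nabla f\rangle\,d\nu .
$$
Theorem \ref{thm.entropy} thus bounds $\int_{\R^n}|x|^2d\nu-n$ by $2\,\KL+\D$, which is how it is stated in \cite{EL20}. As in that paper, combining it with \eqref{eq.ibp} gives
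$$
\frac12\,\Fi\,\le\,\KL+\frac12\big(M+\D\big).
$$
The integration by parts in \eqref{eq.ibp}, with the Gaussian density in place of $p$, shows that $-M\le\int_{\R^n}\langle x,\nabla f\rangle\,d\gamma\le\D$. The error term $M+\D$ of Theorem \ref{thm.main} is therefore nonnegative, and the same change of variables improves it by a factor of two.

\end{document}
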